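\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\bd}{bd}
\newcommand{\R}{\mathbb R}

\title{Vertex degrees and normal pseudomanifolds with $g_2\leq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zheng's characterization of homology manifolds and normal pseudomanifolds with $g_2\leq 2$. By counting vertex degrees, we show that a prime normal pseudomanifold of dimension at least three with $g_2=2$ is either the octahedral 3-sphere or a stellar subdivision of a polytopal sphere with $g_2=1$. One argument covers all dimensions. It does not assume the classifications for $g_2=0$ and $g_2=1$, which follow from the same lemmas.
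\end{abstract}

\section{Introduction}
For a $(d-1)$-dimensional simplicial complex with $f_0$ vertices and $f_1$ edges, put
\[g_2=f_1-df_0+\binom{d+1}{2}.\]
The lower bound theorem, in the form due to Kalai \cite{K}, Fogelsanger \cite{F} and Tay \cite{T}, says that for $d\geq 4$ a normal $(d-1)$-pseudomanifold has $g_2\geq 0$, with equality only for stacked spheres. The next two values of $g_2$ are also understood. The essential case is that of \emph{prime} complexes, meaning those with no missing facet. The following theorem was proved for homology spheres by Nevo and Novinsky \cite{NN}, and for normal pseudomanifolds with $d\geq5$ by Zheng \cite{Z}. Here $\partial\sigma^i$ is the boundary of the $i$-simplex.

\begin{theorem}\label{thm:one}
For $d\geq 4$, a prime normal $(d-1)$-pseudomanifold with $g_2=1$ is either $\partial\sigma^i*\partial\sigma^{d-i}$ with $2\leq i\leq d-2$, or $\partial\sigma^{d-2}*C$ for a cycle $C$.
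\end{theorem}

The main result of \cite{Z} describes the case $g_2=2$. We prove it in the following form.

\begin{theorem}\label{thm:main}
Let $d\geq 4$ and let $\Delta$ be a normal $(d-1)$-pseudomanifold with $g_2(\Delta)\leq 2$.
\begin{enumerate}
\item The complex $\Delta$ is a polytopal sphere.
\item Suppose that $\Delta$ is prime, $g_2(\Delta)=2$, and $\Delta$ is not the octahedral 3-sphere. Then $\Delta$ is the stellar subdivision of a polytopal sphere with $g_2=1$ at a face whose link is $\partial\sigma^k$, where $1\leq k\leq (d-1)/2$. If $d=4$ or $f_0(\Delta)\neq d+3$, this face can be taken to be a ridge.
\end{enumerate}
\end{theorem}

The star of the face in part 2 is a $k$-stacked ball, and the stellar subdivision is the central retriangulation along this ball. Thus part 2 contains both \cite[Theorem 5.3]{Z}, on normal pseudomanifolds with $d\geq5$, and \cite[Theorem 5.4]{Z}, on homology 3-manifolds. (As in \cite{Z}, one has to allow $k>1$, since no vertex link of $\partial\sigma^1*\partial\sigma^2*\partial\sigma^2$ is a stacked sphere.) The complexes that are not prime are described in Corollary \ref{cor:sum}.

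Zheng's proof works through the possible vertex links. For $d\geq5$ it combines the classifications for $g_2=0$ and $g_2=1$ with McMullen's formula for the $g$-numbers of links, Swartz's inequality $g_3\leq g_2^{\langle 2\rangle}$, and three kinds of retriangulation. For $d=4$ it uses a separate analysis of the 2-spheres with at most seven vertices. We know of no other proof of the full theorem. Later papers treat larger values of $g_2$, see for instance \cite{BG,BS}, and Novik and Zheng \cite{NZ2} recover the Nevo--Novinsky theorem from a result on $g_k=1$ proved with higher stress spaces.

Our proof uses none of the ingredients just listed. Like the earlier proofs, it starts from the generic rigidity of normal pseudomanifolds. The main point is that for each vertex $v$ of a prime complex, either $v$ and its neighbors carry a stress, or the graph stays rigid when $v$ is deleted. When $g_2=2$, this gives a vertex of degree $d+1$ at which a stellar subdivision can be undone, unless all degrees equal $d+2$. In that event, counting edges gives
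\[(d-2)(f_0-d-3)=2,\]
whose only solution with $d\geq4$ is $d=4$, $f_0=8$. This explains why the octahedral 3-sphere is the only exception. The plan of undoing a subdivision comes from \cite{Z}, and the use of stresses to show that a set contains every vertex comes from \cite{NN,Z}.

Section 2 contains definitions and the standard results that we quote. Section 3 proves the lemmas on graphs of prime complexes. Theorems \ref{thm:one} and \ref{thm:main} are proved in Sections 4 and 5, respectively.

\section{Preliminaries}
\subsection{Basic definitions}
All complexes are finite. The \emph{star} of a face $\tau$ of $\Delta$ is $\st\tau=\{\sigma:\sigma\cup\tau\in\Delta\}$, and the \emph{link} $\lk\tau$ consists of the faces of $\st \tau$ disjoint from $\tau$. We write $*$ for the join, $\overline A$ for the complex of all subsets of a set $A$, and $\partial A$ for the complex of its proper subsets. The set $A$ is a \emph{missing face} of $\Delta$ if $\partial A\subseteq\Delta$ and $A\notin\Delta$. In a pure $(d-1)$-dimensional complex, the faces with $d$ and $d-1$ vertices are the \emph{facets} and \emph{ridges}. The missing faces of these sizes are the \emph{missing facets} and \emph{missing ridges}.

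A pure $(d-1)$-dimensional complex is a \emph{normal pseudomanifold} if each ridge lies in exactly two facets and each face with at most $d-2$ vertices, including the empty face, has a connected link. These links are then normal pseudomanifolds too. Examples include the connected \emph{homology manifolds}, in which every nonempty face has a link with the homology of a sphere of the appropriate dimension. A \emph{polytopal sphere} is the boundary complex of a simplicial polytope. The \emph{octahedral 3-sphere} is the join of four copies of $\partial\sigma^1$.

Two facets are \emph{adjacent} if they share a ridge. In a normal pseudomanifold any two facets are joined by a sequence of adjacent facets \cite[Section 1]{BD2}. We regard a set $c$ of faces of equal size as a chain modulo 2, and denote its boundary by $\bd c$. A set of facets with zero boundary is closed under adjacency, so
\begin{equation}\label{eq:cycle}
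\text{a nonempty set $c$ of facets with $\bd c=0$ contains every facet.}
\end{equation}
In particular, a normal pseudomanifold cannot properly contain another one of the same dimension. The next lemma is classical, see \cite{BD1}.

\begin{lemma}\label{lm:few}
A normal $(d-1)$-pseudomanifold with $d+2$ vertices is $\partial A*\partial B$ for a partition of its vertex set into parts $A,B$ of size at least two.
\end{lemma}
\begin{proof}
The complements of the facets are the edges of a graph in which any three vertices span zero or two edges. Fix a vertex $x$, let $B$ be its set of neighbors in this graph, and let $A$ be the complement of $B$. The triples containing $x$ show that the edges are exactly the pairs meeting both $A$ and $B$. So the complex is $\partial A*\partial B$. Since every vertex lies in a facet, $|A|,|B|\geq2$.
\end{proof}

\subsection{Stellar subdivisions and connected sums}
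The \emph{stellar subdivision} $\sd_A\Gamma$ of $\Gamma$ at a nonempty face $A$ replaces $\overline A*\lk A$ by $u*\partial A*\lk A$, where $u$ is a new vertex. If $\lk A=\partial\sigma^k$, then $\st A$ is a ball whose interior faces all contain $A$ and so have codimension at most $k$; that is, the ball is \emph{$k$-stacked}. Replacing a ball by the cone over its boundary is what \cite{Z} calls \emph{central retriangulation}.

\begin{lemma}\label{lm:undo}
Let $u$ be a vertex of a normal $(d-1)$-pseudomanifold $\Delta$. Suppose that $\lk u=\partial A*\partial B$, where $|A|\geq3$, $|B|\geq 2$ and $A\notin\Delta$. Then $\Delta=\sd_A\Gamma$ for a normal $(d-1)$-pseudomanifold $\Gamma$ with $\lk_\Gamma A=\partial B$ and $g_2(\Gamma)=g_2(\Delta)-1$.
\end{lemma}
\begin{proof}
Form $\Gamma$ by deleting the faces that contain $u$ and adding $\overline A*\partial B$. Since $A\notin\Delta$, we have $\lk_\Gamma A=\partial B$ and $\Delta=\sd_A\Gamma$. If a face $\tau$ of $\Gamma$ contains $A$, its link is the boundary of a simplex. Otherwise $\lk_\Delta\tau$ is either $\lk_\Gamma\tau$ or its stellar subdivision at $A\setminus\tau$, so the two links are homeomorphic. Hence $\Gamma$ is a normal pseudomanifold. We removed one vertex and $d+1$ edges, and added no edge because $|A|\geq3$. Thus $g_2$ drops by one.
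\end{proof}

A \emph{connected sum} $\Delta_1\#\Delta_2$ is formed by identifying a facet of $\Delta_1$ with a facet of $\Delta_2$ and then removing that facet. The same operation on two facets of one connected complex, where identified vertices must be at distance at least three, is a \emph{handle addition}. Both operations lose $d$ vertices and $\binom d2$ edges. Hence $g_2$ is additive under connected sum, and a handle addition raises it by $\binom{d+1}2$. We use two standard facts, both only in the final induction of Section 5.

\begin{lemma}\label{lm:standard}
Let $d\geq4$.
\begin{enumerate}
\item {\rm(\cite{ES}, \cite[Section 3.2]{RG})} Stellar subdivisions and connected sums of polytopal $(d-1)$-spheres are polytopal.
\item {\rm(\cite[Proposition 7.8]{NS}; see also \cite[Lemma 1.3]{BD2})} A connected homology $(d-1)$-manifold with a missing facet is a connected sum of two connected homology manifolds, or results from one by a handle addition.
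\end{enumerate}
\end{lemma}

\subsection{Rigidity theory}
Place the vertices of a graph $H$ at points $p(v)\in\R^d$ whose coordinates are algebraically independent over $\mathbb Q$. A \emph{stress} is a real function $\omega$ on the edges with
\[\sum_{u:\,uv\in E(H)}\omega(uv)\big(p(u)-p(v)\big)=0\quad\text{for all vertices }v.\]
A vertex \emph{participates} in $\omega$ if $\omega$ is nonzero on some edge at that vertex. The stresses form a vector space whose dimension $s(H)$ depends only on $d$ and the isomorphism type of $H$. A stress on a subgraph extends by zero to a stress on $H$. If $H$ has at least $d$ vertices, then
\begin{equation}\label{eq:count}
s(H)\ \geq\ \gamma(H):=f_1(H)-df_0(H)+\binom{d+1}2,
\end{equation}
and equality holds exactly when $H$ is generically $d$-rigid, or \emph{rigid} for short; see \cite{K}. Complete graphs are rigid, and so is any graph with a rigid spanning subgraph. We use the notation $\gamma(H)$ for graphs of every size, and record that
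\begin{equation}\label{eq:complete}
\gamma(K_m)=1,\,0,\,0,\,1,\,3\quad\text{for}\quad m=d-1,\,d,\,d+1,\,d+2,\,d+3.
\end{equation}

\begin{lemma}\label{lm:rigid}
Let $d\geq 3$.
\begin{enumerate}
\item The union of two rigid graphs with at least $d$ common vertices is rigid.
\item If $\tau$ is a face of a normal $(d-1)$-pseudomanifold and $0\leq|\tau|\leq d-3$, then the graph of $\st\tau$ is rigid.
\end{enumerate}
\end{lemma}
Part 1 is the gluing lemma, see \cite{K}. Part 2 is Fogelsanger's theorem \cite{F} applied to $\lk\tau$, followed by the cone lemma \cite{W}, which says that the cone over a generically $j$-rigid graph is generically $(j+1)$-rigid.

\section{Graphs of prime complexes}
In this section $d\geq4$, and $\Delta$ is a prime normal $(d-1)$-pseudomanifold with graph $G$, vertex set $V$, and $n=|V|\geq d+2$. The last condition excludes only $\partial\sigma^d$. We write $N[v]$ for the set consisting of $v$ and its neighbors. For $X\subseteq V$, the symbols $s(X)$ and $\gamma(X)$ refer to the induced subgraph $G[X]$. Lemma \ref{lm:rigid}(2) gives
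\[s(V)=\gamma(V)=g_2(\Delta)\qquad\text{and}\qquad s(N[v])=\gamma(N[v]).\]
We start with a connectivity statement of a familiar type, compare \cite{BV,CJT}.

\begin{lemma}\label{lm:conn}
The graph $G$ stays connected when at most $d$ vertices are deleted. In particular, every vertex has degree at least $d+1$.
\end{lemma}
\begin{proof}
Suppose that $V=X\sqcup Y\sqcup Z$, where $X,Y\neq\emptyset$, $|Z|\leq d$, and no edge joins $X$ to $Y$. Let $c$ be the set of facets meeting $X$. None of them meets $Y$, so $\bd c\neq0$ by \eqref{eq:cycle}. A ridge in $\bd c$ lies in a facet that avoids $Y$ and in a facet that avoids $X$, so it is a subset of $Z$. As $\bd c$ is a nonzero $(d-2)$-cycle, it follows that $|Z|=d$ and that $\bd c$ consists of all $(d-1)$-subsets of $Z$. Since $\Delta$ is prime, $Z$ is a facet. Now $c\cup\{Z\}$ has zero boundary and contains no facet meeting $Y$, contrary to \eqref{eq:cycle}.
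\end{proof}

\begin{definition}
A vertex $v$ is \emph{locally stressed} if $s(N[v])\geq1$. We denote the set of locally stressed vertices by $T$.
\end{definition}

The following dichotomy is our main tool. The first part uses Kalai's device of adding an edge to a rigid star \cite{K}. The second part covers the facets avoiding $v$ by rigid stars; a similar argument for complexes with no large missing faces appears in \cite[Lemma 2.1 and Section 5]{NZ1}.

\begin{lemma}\label{lm:dichotomy}
Let $v\in V$.
\begin{enumerate}
\item If $v$ lies in a missing ridge, then $v\in T$.
\item If $v$ lies in no missing ridge, then $G-v$ is rigid, and hence
\begin{equation}\label{eq:degree}
\deg v=d+g_2(\Delta)-s(V\setminus\{v\}).
\end{equation}
\end{enumerate}
In particular, \eqref{eq:degree} holds for every $v\notin T$.
\end{lemma}
\begin{proof}
For part 1, let $F$ be a missing ridge containing $v$. Choose distinct $y,z\in F\setminus\{v\}$ and put $\tau=F\setminus\{y,z\}$. The graph of $\st\tau$ is rigid, and its vertices lie in $N[v]$ because $v\in\tau$. It contains $y$ and $z$, but not the edge $yz$ of $G$. Adding this edge gives a subgraph of $G[N[v]]$ with $\gamma\geq1$, and so $s(N[v])\geq1$.

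For part 2, let $\mathcal A$ be the set of facets avoiding $v$. These facets cover $V\setminus\{v\}$, since each facet of $\lk v$ lies in exactly one of them. We first check that $\mathcal A$ is connected under adjacency. If $c$ is a component of $\mathcal A$, then $\bd c$ is nonzero by \eqref{eq:cycle} and consists of facets of $\lk v$. By \eqref{eq:cycle} applied to $\lk v$, it contains all of them. So $c$ contains the unique member of $\mathcal A$ through any given facet of $\lk v$, and there is only one component.

Now let $\sigma,\sigma'\in\mathcal A$ share a ridge $R$. The set $R\cup\{v\}$ is not a face, so it contains a missing face $\tau\cup\{v\}$ with $\tau\subseteq R$. This is neither a missing facet nor a missing ridge, so $|\tau|\leq d-3$. The graph of $\st\tau$ is therefore a rigid subgraph of $G-v$ that contains $\sigma$ and $\sigma'$. Glue these subgraphs along a spanning tree of $\mathcal A$, starting from the complete graph on one facet. Each new subgraph shares the $d$ vertices of a facet with the union of the previous ones, so we obtain a rigid spanning subgraph of $G-v$. Consequently $s(V\setminus\{v\})=\gamma(V\setminus\{v\})=g_2(\Delta)-\deg v+d$.
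\end{proof}

The dichotomy gives a quick proof of \cite[Proposition 2.10]{NN}, with some added information.

\begin{lemma}\label{lm:all}
Every vertex $v$ participates in a stress on $G$, and if $v\in T$, then it participates in a stress on $G[N[v]]$. Consequently $g_2(\Delta)\geq 1$, and
\begin{equation}\label{eq:proper}
s(X)<g_2(\Delta)\quad\text{for every }X\subsetneq V.
\end{equation}
\end{lemma}
\begin{proof}
If $v\notin T$, then \eqref{eq:degree} and Lemma \ref{lm:conn} give $s(V\setminus\{v\})<s(V)$, as required. If $v\in T$, let $H$ be the graph formed by the edges supporting a nonzero stress on $G[N[v]]$. We are done if $v$ is a vertex of $H$. Otherwise replace any vertex $x$ of $H$ by $v$. This gives an isomorphic graph $H'\subseteq G[N[v]]$, and $s(H')=s(H)>s(H-x)=s(H'-v)$. So $v$ participates in a stress on $H'$.
\end{proof}

\section{The case $g_2=1$}
We keep the notation of Section 3. The count below is a simpler version of the one in the next section.

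\begin{proof}[Proof of Theorem \ref{thm:one}]
By \eqref{eq:complete} we have $n\geq d+2$. If $n=d+2$, then $G$ is complete, and Lemma \ref{lm:few} gives $\Delta=\partial A*\partial B$ with $|A|,|B|\geq3$.

Suppose that $n\geq d+3$. If there were no missing ridge, all degrees would equal $d+1$ by Lemma \ref{lm:conn} and \eqref{eq:degree}. Then $(d+1)n=2f_1=2dn-d(d+1)+2$, which forces $n=d+2$. So there is a missing ridge $F$. Each $v\in F$ is locally stressed, and hence $N[v]=V$ by \eqref{eq:proper}. The graph $C=G-F$ therefore has $n-d+1\geq4$ vertices and
\[f_1-\binom{d-1}2-(d-1)(n-d+1)=n-d+1\]
edges. By Lemma \ref{lm:conn} it is connected and its degrees are at least two, so it is a cycle. As $C$ has no triangle and $F\notin\Delta$, we get $\Delta\subseteq\partial F*C$. Equality follows from \eqref{eq:cycle}.
\end{proof}

These spheres are stellar subdivisions of stacked spheres, as stated in \cite[Theorem 4.4]{Z}, and in particular they are polytopal. Indeed, $\partial A*\partial B$ is the subdivision of $\partial(A\cup B\setminus\{b\})$ at $A$, for any $b\in B$. Likewise, $\partial F*C$ is the subdivision at $F$ of the boundary of the stacked ball $\overline F*P$, where the path $P$ is $C$ with one vertex deleted.

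\section{The case $g_2=2$}
In the next three statements $d\geq4$, and $\Delta$ is a prime normal $(d-1)$-pseudomanifold with $g_2(\Delta)=2$. By \eqref{eq:complete} it has $n\geq d+3$ vertices. We look for a vertex to which Lemma \ref{lm:undo} applies, beginning with the smallest value of $n$.

\begin{lemma}\label{lm:small}
If $n=d+3$, then some vertex has link $\partial A*\partial B$ with $|A|\geq|B|\geq2$ and $A\notin\Delta$.
\end{lemma}
\begin{proof}
By \eqref{eq:complete} there is exactly one pair $u,v$ of nonadjacent vertices. Put $W=V\setminus\{u,v\}$. Lemma \ref{lm:few} gives $\lk u=\partial A*\partial B$ and $\lk v=\partial A'*\partial B'$ for two partitions of $W$. Let $D$ be the set of $w\in W$ for which $W\setminus\{w\}$ is a facet. For distinct $x,y\in W$, the number of facets containing $W\setminus\{x,y\}$ equals $|D\cap\{x,y\}|$ plus the number of the two partitions that separate $x$ from $y$. This total must be 0 or 2.

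If $D$ is empty, the two partitions coincide, and we name the parts so that $B'=A$. Otherwise neither partition splits $D$, and we name the parts so that $D\subseteq A\cap A'$. Taking $x\in D$ then shows that each $y\in W\setminus D$ lies in exactly one of $B$ and $B'$. In both cases
\[W=D\sqcup B\sqcup B',\qquad A=D\cup B',\qquad A'=D\cup B.\]
After exchanging $u$ and $v$ if necessary, $|B|\leq|B'|\leq|A|$. The set $A$ is not in $\lk u$. It is not in $\lk v$, because it contains $B'$. It lies in no facet $W\setminus\{w\}$, because it contains $D$. Hence $A\notin\Delta$.
\end{proof}

\begin{lemma}\label{lm:pair}
If two nonadjacent vertices $u,v\in T$ have at least $d-1$ common neighbors, then $n=d+3$.
\end{lemma}
\begin{proof}
By \eqref{eq:proper} we have $\gamma(N[u])=s(N[u])=1$, and the same holds for $v$. By Lemma \ref{lm:all}, the vertex $v\notin N[u]$ participates in a stress on $G[N[v]]$. Hence $s(N[u]\cup N[v])\geq2$, and $N[u]\cup N[v]=V$ by \eqref{eq:proper}.

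Let $W=N[u]\cap N[v]$, and let $m$ be the number of edges between $N[u]\setminus W$ and $N[v]\setminus W$. Inclusion--exclusion gives
\[2=\gamma(V)=\gamma(N[u])+\gamma(N[v])-\gamma(W)+m,\]
so $m=\gamma(W)$. None of these $m$ edges contains $u$ or $v$. Deleting $W$ and one end of each of them separates $u$ from $v$, so $|W|+\gamma(W)\geq d+1$ by Lemma \ref{lm:conn}. By \eqref{eq:complete}, this rules out $|W|=d-1$ and $|W|=d$. Thus $|W|\geq d+1$, and
\[2\geq s(N[u]\cup\{v\})\geq\gamma(N[u]\cup\{v\})=1+|W|-d\geq2.\]
It follows that $|W|=d+1$ and, by \eqref{eq:proper}, that $N[u]\cup\{v\}=V$. Symmetrically $N[v]\cup\{u\}=V$. Therefore $V=W\cup\{u,v\}$.
\end{proof}

\begin{proposition}\label{prop:large}
If $n\geq d+4$, then either $\Delta$ is the octahedral 3-sphere, or some vertex has link $\partial A*\partial B$ with $|A|=d-1$, $|B|=2$ and $A\notin\Delta$.
\end{proposition}
\begin{proof}
Suppose first that some $u\notin T$ has degree $d+1$. By Lemma \ref{lm:few}, $\lk u=\partial A*\partial B$ with $|A|\geq|B|\geq2$. If $|B|\geq3$, then $G[N[u]]=K_{d+2}$, and $u\in T$ by \eqref{eq:complete}. So $|B|=2$ and $|A|=d-1$. Moreover $A\notin\Delta$, since otherwise $A\cup\{u\}$ would be a missing facet.

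By Lemma \ref{lm:conn} and \eqref{eq:degree}, we may now assume that
\begin{equation}\label{eq:outside}
\deg v=d+2\quad\text{and}\quad s(V\setminus\{v\})=0\qquad\text{for all }v\notin T.
\end{equation}
We claim that every $u\in T$ has degree $n-1$. If not, follow a sequence of adjacent facets from one containing $u$ to one not contained in $N[u]$. The first facet not contained in $N[u]$ consists of a vertex $v\notin N[u]$ and $d-1$ common neighbors of $u$ and $v$. Since $s(V\setminus\{v\})\geq s(N[u])\geq1$, we have $v\in T$ by \eqref{eq:outside}. This contradicts Lemma \ref{lm:pair} and proves the claim.

Put $t=|T|$. Summing the degrees gives $t(n-1)+(n-t)(d+2)=2dn-d(d+1)+4$, that is,
\[(d-2-t)(n-d-3)=2.\]
In particular $t<d-2$. The $d-1$ vertices of a missing ridge would all lie in $T$, so there is no missing ridge. Hence \eqref{eq:degree} holds for every vertex, and all degrees are at most $d+2<n-1$. By the claim $t=0$, and the equation forces $d=4$ and $n=8$. Being 6-regular, $G$ is the complement of a perfect matching. So $\Delta$ is a subcomplex of the octahedral 3-sphere, and equals it by \eqref{eq:cycle}.
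\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $\Delta$ be as in part 2. Lemma \ref{lm:small} or Proposition \ref{prop:large} provides a vertex with link $\partial A*\partial B$, where $|A|\geq|B|\geq2$ and $A\notin\Delta$. Since $|A|+|B|=d+1\geq5$, we have $|A|\geq3$. By Lemma \ref{lm:undo}, $\Delta=\sd_A\Gamma$ for a normal pseudomanifold $\Gamma$ with $g_2(\Gamma)=1$, and $\lk_\Gamma A=\partial\sigma^k$ with $k=|B|-1\leq(d-1)/2$. If $d=4$ or $n\neq d+3$, then $|B|=2$ and $A$ is a ridge. Thus part 2 will follow from part 1 applied to $\Gamma$.

We prove part 1 by induction on the number of vertices, for all $d\geq4$ at once.

{\bf Case 1:} $\Delta$ is prime. Unless $\Delta=\partial\sigma^d$, Lemma \ref{lm:all} gives $g_2(\Delta)\geq1$. The value $g_2=1$ was settled in Section 4. If $g_2=2$, then $\Delta$ is octahedral or is $\sd_A\Gamma$ as above. Here $\Gamma$ is polytopal by induction, and so is $\Delta$ by Lemma \ref{lm:standard}(1).

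{\bf Case 2:} $\Delta$ has a missing facet. Let $v$ be a vertex and $H$ the graph of its star. By Lemma \ref{lm:rigid}(2),
\[g_2(\lk v)=\gamma(H)=s(H)\leq g_2(\Delta)\leq2.\]
If $d\geq5$, then $\lk v$ is a polytopal sphere by induction. If $d=4$, it is a connected closed surface whose Euler characteristic $\chi$ satisfies $6-3\chi=g_2(\lk v)\leq2$, so it is a 2-sphere. Hence $\Delta$ is a manifold, and Lemma \ref{lm:standard}(2) applies. Every normal pseudomanifold of this dimension has $g_2\geq0$, as $g_2$ is the dimension of its stress space. A handle addition would therefore give $g_2(\Delta)\geq\binom{d+1}2>2$. So $\Delta=\Delta_1\#\Delta_2$, where both summands have fewer vertices than $\Delta$ and satisfy $g_2\leq2$. Induction and Lemma \ref{lm:standard}(1) finish the proof.
\end{proof}

\begin{corollary}\label{cor:sum}
Let $d\geq4$. A normal $(d-1)$-pseudomanifold with $g_2\leq2$ is a connected sum of two polytopal spheres with $g_2=1$, or is obtained by a possibly empty sequence of stackings from $\partial\sigma^d$, the octahedral 3-sphere, or one of the prime spheres in Theorems \ref{thm:one} and \ref{thm:main}(2).
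\end{corollary}
\begin{proof}
Repeating Case 2 expresses the complex as a connected sum of prime spheres arranged along a tree. Their $g_2$-numbers add up to at most two, and those with $g_2=0$ are copies of $\partial\sigma^d$ by Lemma \ref{lm:all}. If two summands have $g_2=1$, cut the tree at an edge between them. Otherwise start from a summand with the largest $g_2$ and attach the others one at a time. Each step is a connected sum with $\partial\sigma^d$, that is, a stacking.
\end{proof}

\begin{remark}
The set $D$ in the proof of Lemma \ref{lm:small} can be nonempty. Take disjoint sets $D,B,B',\{v\}$ with $D\neq\emptyset$ and $|B|,|B'|\geq3$, and subdivide $\partial(D\cup B)*\partial(B'\cup\{v\})$ at $D\cup B'$ with new vertex $u$. The missing faces of the resulting sphere are
\[\{u,v\},\quad B\cup\{u\},\quad B'\cup\{v\},\quad D\cup B,\quad D\cup B'.\]
This sphere is prime and has $g_2=2$. All its vertex links have $g_2\geq1$, and it is not a suspension. Such spheres should be added to the suspensions found in Case 1 of the proof of \cite[Theorem 5.3]{Z}. By Theorem \ref{thm:main}, the statement of that theorem is unaffected.
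\end{remark}

\end{document}
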